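\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont,esint,enumitem,hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bsc}{b_{\mathrm{sc}}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

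\title[Sharp stability of attractive Bose gases]{The sharp stability region of attractive 3D Bose gases with three-body repulsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $N$ bosons in $\R^3$ with a two-body attraction of range $N^{-\alpha}$ and a three-body repulsion of range $N^{-\beta}$. Triay and Visconti proved stability of the second kind for $\alpha\leq\beta\leq1/2$. We extend their theorem to the sharp region $\alpha<3\beta/2$, $\beta\leq1/2$, with the optimal integrability exponent for the attraction. On the line $\alpha=3\beta/2$, we determine the critical coupling strength. For $0<\alpha<3\beta/2$, we also find the asymptotically best stability constant: the energy per particle converges to the infimum of a cubic--quintic functional. The main tool is a differential inequality for the two-body energy as a function of the range of the interaction.
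\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A system of $N$ quantum particles is \textit{stable of the second kind} if its energy is at least $-CN$. For fermions, this property can be a consequence of the exclusion principle, as in the theorem of Dyson and Lenard \cite{DL}. Bosons have no such protection, and attractive forces tend to make them collapse \cite{FR,LevLeb}. Derivations of nonlinear Schr\"odinger (NLS) energies for partially attractive 3D gases have therefore relied on pair interactions that are classically stable \cite{LNR16,Tri}. In 2D, a sufficiently weak attraction can be controlled by the kinetic energy; see \cite{JV} and the references therein.

Another way to prevent collapse is to add a three-body repulsion. In 2D, the resulting cubic--quintic NLS energy was derived for slowly scaled interactions by Nguyen and Ricaud \cite{NR} and by Nguyen \cite{Ngu}. In 3D, the ground state energy with a three-body repulsion alone was computed by Nam, Ricaud and Triay \cite{NRT22,NRT23}, and Visconti \cite{Vis} included a repulsive pair interaction. The stabilisation of an attractive 3D gas was established by Triay and Visconti \cite{TV}, building on an estimate from their work on the dynamics \cite{TVdyn}. If the two-body and three-body potentials have ranges $N^{-\alpha}$ and $N^{-\beta}$, their theorem gives stability for $0\leq\alpha\leq\beta\leq1/2$, provided that the attraction has a radially decreasing, compactly supported majorant in $L^{2+\eps}$. They also observed that clusters of particles destroy stability when $\alpha>3\beta/2$. To our knowledge, the intermediate region $\beta<\alpha\leq3\beta/2$ has remained open.

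In this paper, we prove stability for all $\alpha<3\beta/2$ with $\beta\leq1/2$, and we find the integrability exponent that is needed at each point of this region. For $\alpha\leq\beta$, it is enough that the attraction belong to $L^1\cap L^2$. We show that the restriction $\beta\leq1/2$ is necessary as soon as $\alpha>0$, and that a transition occurs on the line $\alpha=3\beta/2$, at a coupling strength given by a one-body variational problem. Finally, we derive the 3D cubic--quintic NLS energy for all $0<\alpha<3\beta/2$, up to and including the Gross--Pitaevskii scaling $\beta=1/2$.

As in \cite{TVdyn,TV}, we use a local exclusion principle generated by the repulsion, an approach that originates in \cite{DL,LS,LPS}. The additional idea is to differentiate the two-body energy with respect to the range of the potential. The derivative is the divergence of a vector field whose square consists of two-body and three-body terms, and this leads to a closed differential inequality. Vector fields with this structure were used for many-particle Hardy inequalities in \cite{HHLT}.

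\medskip
\noindent\textbf{Organisation of the paper.} Section~\ref{sec:main} contains the statements of Theorems~\ref{th:stab}--\ref{th:limit}, whose proofs occupy Sections~\ref{sec:stab}--\ref{sec:limit}. The two main estimates, Propositions~\ref{prop:scale} and~\ref{prop:sing}, are established in Section~\ref{sec:key}. Appendix~\ref{app} treats a few-body problem needed for Theorem~\ref{th:limit}.

\section{Mathematical model and main results}\label{sec:main}

For $N\geq3$ and $\alpha,\beta\geq0$, let
\[
H_N=\sum_{i=1}^N-\Delta_i+\sum_{i<j}V_N(x_i-x_j)+\sum_{i<j<k}W_N(x_i-x_j,x_i-x_k),
\]
where
\[
V_N=N^{3\alpha-1}V(N^\alpha\,\cdot\,)\quad\text{and}\quad W_N=N^{6\beta-2}W(N^\beta\,\cdot\,).
\]
We always have $W\geq0$ and $V_-=\max(0,-V)\in L^{3/2}(\R^3)$. Thus $H_N$ defines a quadratic form, with values in $(-\infty,\infty]$, on the symmetric functions in $H^1(\R^{3N})$. Its infimum over normalised functions is denoted by $E_N$. Symmetrising the potentials does not change this form, so we assume that $V$ is even and that $W(x_1-x_2,x_1-x_3)$ is invariant under permutations of $x_1,x_2,x_3$. We write $\cK$ and $\cW_N$ for the first and third sums in $H_N$, and $\cH=\cK+\cW_N$.

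\begin{assumption}\label{ass}
The potential $W$ is nonnegative, and $W\geq c_0$ on the ball $B(0,R)\subset\R^6$ for some $c_0,R>0$.
\end{assumption}

The attraction is measured in the spaces $X^p$, $3/2\leq p\leq3$, with norms
\[
\|U\|_{X^p}=\begin{cases}\|U\|_1+\|U\|_p&\text{if }p\leq2,\\[2pt] \sum_{z\in\Z^3}\|U\|_{L^p(z+[0,1)^3)}&\text{if }p>2.\end{cases}
\]
These spaces decrease as $p$ increases, embed in $L^1\cap L^p$, and contain $C_c^\infty$ as a dense subspace. For $\beta>0$ and $0\leq\alpha\leq3\beta/2$, define
\[
p_*=\frac{3\beta-\alpha}{2\beta-\alpha},\qquad\text{so that}\qquad(p_*-1)\alpha=(2p_*-3)\beta.
\]
This exponent increases with $\alpha$. It equals $3/2$, $2$ and $3$ at $\alpha=0$, $\beta$ and $3\beta/2$, respectively.

\begin{theorem}[Stability of the second kind]\label{th:stab}
Let $0<\beta\leq1/2$ and $0\leq\alpha<3\beta/2$. Suppose that $V_-\in X^{p_*}$ and that $W$ satisfies Assumption~\ref{ass}. For every $\eps\in(0,1)$, there is a constant $C_\eps$, independent of $N$, such that
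\begin{equation}\label{eq:stab}
H_N\geq(1-\eps)\cH-C_\eps N\geq-C_\eps N.
\end{equation}
If $\alpha=0$ and $V_-\in L^{3/2}$, the same holds for every $\beta\geq0$.
\end{theorem}

We make two comments on the hypotheses.
\begin{enumerate}
\item For $\alpha\leq\beta$, any $V_-\in L^1\cap L^2$ is allowed, and $C_\eps$ can then be chosen independently of $\alpha$ and $\beta$ (Remark~\ref{rem}). Hence Theorem~\ref{th:stab} contains \cite[Theorem 2]{TV}.
\item If $V_-(x)\leq C\min(|x|^{-1},|x|^{-3-\eta})$ for some $\eta>0$, as for the Yukawa potential, the theorem applies to every $\alpha<3\beta/2$. At $\beta=1/2$, the range $\alpha\leq1/2$ of \cite{TV} becomes $\alpha<3/4$.
\end{enumerate}

The next result shows that the conditions on the scaling, on the local singularities and on the tail of $V$ are all needed. Its case $\alpha>3\beta/2$ is the observation from \cite{TV} mentioned above.

\begin{theorem}[Instability]\label{th:instab}
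Let $W\geq0$ be bounded and compactly supported. Then $E_N/N\to-\infty$ in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $V\in X^{3/2}$, $\int V<0$, $\alpha>0$, and either $\alpha>3\beta/2$ or $\beta>1/2$.
\item $0<\alpha\leq3\beta/2$ and $V(x)=-|x|^{-\mu}\1(|x|\leq1)$ with $3/p_*<\mu<2$.
\item $\alpha>\beta$ and $V=-\1_\Omega$, for a suitable set $\Omega$ of finite measure.
\end{enumerate}
\end{theorem}

By (b), the exponent $p_*$ in Theorem~\ref{th:stab} cannot be lowered. By (c), the space $X^{p_*}$ cannot be replaced by $L^1\cap L^\infty$ when $\alpha>\beta$.

On the line $\alpha=3\beta/2$, the strength of the potentials matters. Set
\[
I_V(u)=\iint V(x-y)|u(x)|^2|u(y)|^2\dd x\dd y,\qquad
\Gamma(V)=\sup_{\substack{u\in H^1(\R^3)\\ \|u\|_2=1}}\frac{-I_V(u)}{\|\nabla u\|_2}.
\]
For normalised $u$, we have $|I_V(u)|\leq\|V\|_3\|u\|_3^2\leq C\|V\|_3\|\nabla u\|_2$. Hence $\Gamma$ is finite and Lipschitz on $X^3$. Spreading out $u$ shows that it is nonnegative.

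\begin{theorem}[Critical coupling]\label{th:crit}
Let $0<\beta\leq1/2$, $\alpha=3\beta/2$ and $V\in X^3$. Let $W\geq0$ be bounded, compactly supported and continuous at the origin, with $W(0)>0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\Gamma(V)^2<\frac83W(0)$, then $H_N\geq-CN$ with $C$ independent of $N$.
\item If $\Gamma(V)^2>\frac83W(0)$, then $E_N/N\to-\infty$.
\end{enumerate}
\end{theorem}

We do not decide the case of equality.

Our last result identifies the best constant in $H_N\geq-CN$ as $N\to\infty$. Following \cite{NRT23}, the three-body scattering energy is
\[
\bsc(W)=\inf_{\omega\in\dot H^1(\R^6)}\int_{\R^6}\big(|D\omega|^2+W|1-\omega|^2\big),\qquad
D\omega=(\nabla_x\omega+\nabla_y\omega,\nabla_x\omega,\nabla_y\omega).
\]
Put $b=\int W$ if $\beta<1/2$ and $b=\bsc(W)$ if $\beta=1/2$. For $g\in\R$, define
\[
\cE_g(u)=\int_{\R^3}\Big(|\nabla u|^2+\frac g2|u|^4+\frac b6|u|^6\Big),\qquad e(g)=\inf_{\|u\|_2=1}\cE_g(u).
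\]

\begin{theorem}[Cubic--quintic limit]\label{th:limit}
Let $0<\beta\leq1/2$, $0<\alpha<3\beta/2$ and $V\in X^{p_*}$. Let $W$ be bounded, compactly supported and satisfy Assumption~\ref{ass}. Then
\[
\lim_{N\to\infty}\frac{E_N}N=e(g),\qquad g=\int_{\R^3}V.
\]
\end{theorem}

Completing the square and spreading out $u$ give $-3g^2/(8b)\leq e(g)\leq0$. The limit is strictly negative when $-g$ is large, so the gas is then bound without a trap.

Theorems~\ref{th:stab} and~\ref{th:instab} use only textbook inequalities. Theorems~\ref{th:crit} and~\ref{th:limit} each use one further published result, from \cite{LNR14} and \cite{NRT23} respectively. We state these where they are applied.

\section{Proof of Theorem \ref{th:stab}}\label{sec:stab}

We split $V_-$ into a smooth compactly supported function and a remainder of small norm. Section~\ref{sec:prelim} states one estimate for each part, and Section~\ref{sec:concl} combines them.

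\subsection{Notation and two-body bounds}\label{sec:prelim}

Throughout the paper, $\ell=N^{-\beta}$ and $q'$ is the exponent conjugate to $q$. Operator inequalities are meant as quadratic forms, and $\langle\cdot\rangle$ is the expectation in a normalised state $\Psi$ with $\langle\cH\rangle<\infty$. For functions $U$ and $f$ on $\R^3$, we put $U_N=N^{3\alpha-1}U(N^\alpha\,\cdot\,)$ and
\[
\cV[U]=\sum_{i\neq j}U(x_i-x_j),\qquad
\cP_f(r,h)=\frac1{Nr^3}\sum_{i\neq j}f\Big(\frac{x_i-x_j-h}r\Big),
\]
where $r>0$ and $h\in\R^3$. Thus $H_N=\cH+\frac12\cV[V_N]$ and $\cV[f_N]=\cP_f(N^{-\alpha},0)$.

A \textit{tiling of side $L$} is a family of cubes $Q_a=y+L(a+[0,1)^3)$, $a\in\Z^3$. We denote by $n_a$ the number of particles in $Q_a$, and set $m_a=n_a\1(n_a\geq3)$. By \textit{Neumann bracketing} we mean splitting the configuration space according to the cube containing each particle, and discarding nonnegative interactions between different cubes. A lower bound $\lambda(n)$ for the energy on $H^1(Q^n)$ then gives the lower bound $\sum_a\lambda(n_a)$ for the whole system.

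\begin{proposition}[Change of scale]\label{prop:scale}
Let $0\leq\beta\leq1/2$, let $W$ satisfy Assumption~\ref{ass}, and let $f\in C_c^\infty(\R^3)$ be real. There is a constant $C$, depending only on $f$ and $W$, such that
\begin{equation}\label{eq:scale}
\cP_{|f|}(r,h)\leq C\Big(\delta+\frac{\ell^3}{r^2}+\frac1{Nr}\Big)\cH+C\delta^{-3}N
\end{equation}
for all $r,\delta>0$ and $h\in\R^3$. Moreover, for $r\geq\ell^{3/2}$,
\begin{equation}\label{eq:deriv}
\big|\nabla_{r,h}\langle\cP_f(r,h)\rangle\big|\leq C\Big(1+\frac{\ell^3}{r^3}+\frac1{\sqrt{Nr^3}}\Big)\langle\cH+N\rangle.
\end{equation}
\end{proposition}

\begin{proposition}[Singular potentials]\label{prop:sing}
Let $0\leq\beta\leq1/2$ and let $W$ satisfy Assumption~\ref{ass}. Let $3/2<p\leq3$ and $0\leq(p-1)\alpha\leq(2p-3)\beta$. If $p>2$, assume also that $\alpha\geq\beta$. There is a constant $C$, depending only on $p$ and $W$, such that
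\[
\cV[|U|_N]\leq C\|U\|_{X^p}(\cH+N)\qquad\text{for all }U\in X^p.
\]
\end{proposition}

The choice $p=p_*$ is admissible whenever $0<\alpha\leq3\beta/2$.

We also record two standard local uncertainty bounds. Let $Q\subset\R^3$ be a cube, $\Phi\geq0$ and $u\in H^1(Q)$. For $p>3/2$ and $s=2p/(2p-3)$,
\begin{align}
\int_Q\Phi|u|^2&\leq2\Big(\fint_Q\Phi\Big)\int_Q|u|^2+C\|\Phi\|_{L^{3/2}(Q)}\int_Q|\nabla u|^2,\label{eq:U1}\\
\int_Q\Phi|u|^2&\leq\Big(2\fint_Q\Phi+C_p\|\Phi\|_{L^p(Q)}^s\Big)\int_Q|u|^2+\int_Q|\nabla u|^2.\label{eq:U2}
\end{align}
To see this, write $u=\bar u+v$ with $\bar u=\fint_Qu$, so that $|u|^2\leq2|\bar u|^2+2|v|^2$. The first bound follows from H\"older's inequality and the Poincar\'e--Sobolev inequality $\|v\|_6\leq C\|\nabla u\|_2$. For the second, use also $\|v\|_{2p'}\leq\|v\|_6^{1-1/s}\|v\|_2^{1/s}$ and Young's inequality.

\subsection{Conclusion of the proof}\label{sec:concl}

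Write $V_-=f+U$ with $f\in C_c^\infty$. If $\alpha=0$, take $\|U\|_{3/2}$ small. Then $\cV[|f|_N]\leq\|f\|_\infty N$, and $\cV[|U|_N]\leq C\|U\|_{3/2}\cK$ by Sobolev's inequality. This proves \eqref{eq:stab}.

If $\alpha>0$, take $\|U\|_{X^{p_*}}$ so small that Proposition~\ref{prop:sing} gives $\cV[|U|_N]\leq\eps(\cH+N)$. With $f$ now fixed, \eqref{eq:scale} yields
\[
\cV[|f|_N]\leq C\big(\delta+N^{2\alpha-3\beta}+N^{\alpha-1}\big)\cH+C\delta^{-3}N.
\]
Both exponents of $N$ in the bracket are negative. Hence the coefficient of $\cH$ is at most $\eps$ for a small fixed $\delta$ and all large $N$. For the finitely many other values of $N$, we use $\cV[|f|_N]\leq\|f\|_\infty N^{3\alpha+1}$. Since $V\geq-|f|-|U|$, we obtain \eqref{eq:stab}.\qed

\begin{remark}\label{rem}
If $V_-\in L^1\cap L^2$ and $0\leq\alpha\leq\beta\leq1/2$, we may use $p=2$ and a single $f$ for all $\alpha,\beta$. Let $r=N^{-\alpha}$. If $r\geq\delta$, then $\cV[|f|_N]\leq C\delta^{-3}N$. If $r<\delta$, then $\ell^3/r^2$ and $1/(Nr)$ are both at most $r<\delta$. Thus $C_\eps$ depends only on $\eps$, $V$ and $W$.
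\end{remark}

\section{Proof of Theorem \ref{th:instab}}\label{sec:instab}

\subsection{Cluster states}

Suppose that a bounded, compactly supported, symmetric state of $k\leq N$ particles, interacting through $V_N$ and $W_N$, has energy per particle at most $-A<0$. Then
\begin{equation}\label{eq:cluster}
E_N\leq-\lfloor N/k\rfloor kA\leq-NA/2.
\end{equation}
Indeed, take $\lfloor N/k\rfloor$ translates of this state, and put each remaining particle in a smooth compactly supported state of arbitrarily small kinetic energy. As the pieces are moved apart, their mutual interaction tends to zero, because $V\in L^1$ and $W$ has compact support. Their supports are disjoint, so symmetrisation does not change the energy.

For normalised $u\in C_c^\infty(\R^3)$, write $u_\lambda=\lambda^{-3/2}u(\cdot/\lambda)$. The energy per particle of $(u_{N^{-\alpha}})^{\otimes k}$ is
\begin{equation}\label{eq:product}
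N^{2\alpha}\|\nabla u\|_2^2+\frac{k-1}2N^{3\alpha-1}I_V(u)+\frac{(k-1)(k-2)}6N^{6\beta-2}J_N(u),
\end{equation}
where
\[
J_N(u)=\iiint W\big(N^{\beta-\alpha}(x-y,x-z)\big)|u(x)u(y)u(z)|^2\dd x\dd y\dd z\leq\|W\|_\infty.
\]

\subsection{Proof of (a): case $\alpha>3\beta/2$}

Since $\int V<0$, a sufficiently spread out $u$ has $I_V(u)<0$. Fix $t>0$ with $\|\nabla u\|_2^2+tI_V(u)/2\leq-1$, and take $k-1=\lceil tN^{1-\alpha}\rceil$. Then $k\leq N$ for large $N$, and $(k-1)(k-2)\leq2t^2N^{2-2\alpha}$. Thus \eqref{eq:product} is at most $-N^{2\alpha}+CN^{6\beta-2\alpha}$, which tends to $-\infty$. We conclude with \eqref{eq:cluster}.

\subsection{Proof of (a): case $\beta>1/2$}

Here we remove all three-body collisions from a product state. Fix $0<\sigma<\min(\alpha,2\beta-1,1)$, a normalised $u\in C_c^\infty$ and $t>0$. Let $L=N^{-\sigma}$ and $k=\lceil tNL\rceil$. Then
\[
\xi:=k^3(\ell/L)^6\leq CN^{3(1-2\beta+\sigma)}\longrightarrow0.
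\]
Choose $d>0$ such that $W_N$ vanishes on triples of diameter larger than $d\ell$. Let $T$ be the smallest diameter of a triple among $x_1,\dots,x_k$, and put
\[
F=\min\big(1,(T/(d\ell)-1)_+\big),\qquad B=\{T\leq2d\ell\}.
\]
The function $F$ is symmetric and Lipschitz. It satisfies $F^2\cW_N=0$, $0\leq1-F^2\leq\1_B$ and $|\nabla F|\leq C\ell^{-1}\1_B$. For the probability measure $\mathbb P$ with density $|u_L^{\otimes k}|^2$, a union bound gives
\[
\mathbb P(B)\leq C\xi,\qquad\mathbb P(B\mid x_1,x_2)\leq C\xi+Ck(\ell/L)^3\leq C\sqrt\xi.
\]
Therefore $\psi=Fu_L^{\otimes k}$ has norm $1+o(1)$, and
\[
\|\nabla\psi\|_2^2\leq2kL^{-2}\|\nabla u\|_2^2+C\ell^{-2}\xi=kL^{-2}\big(2\|\nabla u\|_2^2+C\xi^{2/3}\big).
\]
The bound on the conditional probability and $LN^\alpha\to\infty$ also give
\[
\int V_N(x_1-x_2)|\psi|^2=\frac1{NL^3}\Big(\|u\|_4^4\int V+o(1)\Big).
\]
The energy per particle is thus at most $L^{-2}\big(2\|\nabla u\|_2^2+\frac t2\|u\|_4^4\int V+o(1)\big)$. This tends to $-\infty$ if $t$ is large, and \eqref{eq:cluster} applies.

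\subsection{Proof of (b) and (c)}

For (b), use \eqref{eq:product} with $k=N$ and with $u$ replaced by $u_\lambda$, where $\lambda=N^{\alpha-3\beta}\to0$. For large $N$, we have $I_V(u_\lambda)=-c\lambda^{-\mu}$ with $c>0$, so
\[
E_N/N\leq CN^{6\beta}-c'N^{3\alpha+\mu(3\beta-\alpha)}.
\]
The second exponent exceeds the first exactly when $\mu>3/p_*$.

For (c), choose $\sigma>0$ with $\beta-\alpha/2<\sigma<\alpha/2$. For $n\geq1$, let
\[
r_n=2^{-n\sigma},\qquad M_n=\lceil n^{-2}r_n^{-3}\rceil,\qquad y_n=(4^{n\alpha+1},0,0),
\]
and define $\Omega=\bigcup_{n\geq1}\bigcup_{|j|\leq M_n}B(jy_n,2r_n)$. Then $|\Omega|\leq C\sum_n(n^{-2}+r_n^3)<\infty$. Given $2^n\leq N<2^{n+1}$, take $u$ supported in the unit ball and set
\[
v=M_n^{-1/2}\sum_{j=1}^{M_n}u_{r_n}(\cdot-jy_n).
\]
We have $I_V(v)=-1$ and $\|\nabla v\|_2^2\leq CN^{2\sigma}$. Since $N^{\beta-\alpha}|y_n|\to\infty$, only triples in a single bump contribute to $J_N(v)$ for large $N$. Hence $J_N(v)\leq\|W\|_\infty M_n^{-2}$, and \eqref{eq:product} with $k=N$ gives
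\[
E_N/N\leq CN^{2\alpha+2\sigma}-\tfrac14N^{3\alpha}+C(\log N)^4N^{6\beta-6\sigma}.
\]
The middle term dominates by the choice of $\sigma$.\qed

\section{Proof of Theorem \ref{th:crit}}\label{sec:crit}

\subsection{Instability above the threshold}

If $\Gamma(V)^2>\frac83W(0)$, there are a normalised $u\in C_c^\infty$ and $t>0$ such that
\[
-A:=\|\nabla u\|_2^2+\frac t2I_V(u)+\frac{t^2}6W(0)<0.
\]
Take $k=\lceil tN^{1-\alpha}\rceil$. Since $6\beta=4\alpha$ and $J_N(u)\to W(0)$, the expression \eqref{eq:product} equals $N^{2\alpha}(-A+o(1))$. Part (b) follows from \eqref{eq:cluster}.

\subsection{Stability below the threshold}

We use the following case of a theorem of Lewin, Nam and Rougerie \cite[Theorem 1.1(i)]{LNR14}: for real even $w\in C_c^\infty(\R^3)$,
\begin{equation}\label{eq:LNR}
\lim_{k\to\infty}\frac1k\inf\operatorname{spec}\Big(\sum_{i=1}^k-\Delta_i+\frac1{k-1}\sum_{i<j}w(x_i-x_j)\Big)=\inf_{\|u\|_2=1}\Big(\|\nabla u\|_2^2+\frac12I_w(u)\Big).
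\end{equation}
Recall that the bottom of the spectrum is the same with and without bosonic symmetry. As each $H_N$ is bounded from below, we only need to consider large $N$.

\step{Step 1: Localisation into boxes.} We use the sliding method of \cite{CLY}. Let $\eps>0$ be small, and choose an even $f\in C_c^\infty$ with $\|V-f\|_{X^3}\leq\eps$. Choose $\chi\in C_c^\infty((0,1)^3)$ such that $0\leq\chi\leq1$, $\tilde\chi=\sqrt{1-\chi^2}$ is smooth and $\int\chi^4>1-\eps$. Let $L$ be a fixed multiple of $\ell$, so small that $W_N\geq(1-\eps)W(0)N^{6\beta-2}$ for any three particles in a cube of side $L$. We write $\chi_Q$ and $\tilde\chi_Q$ for the cut-offs rescaled to such a cube $Q$.

The average of $\sum_a\chi_{Q_a}^2(x)\chi_{Q_a}^2(y)$ over all translates of the tiling is $\Theta((x-y)/L)$, where $\Theta(x)=\int\chi^2(x+z)\chi^2(z)\dd z$. Since $N^{-\alpha}/L\to0$, we have $1-\eps\leq\Theta(\cdot/L)\leq1$ on the support of $f_N$. Proposition~\ref{prop:sing}, with $p=3$ and $U=|V-f|+\eps|f|$, gives
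\begin{equation}\label{eq:slide}
H_N\geq(1-C_0\eps)\cH+\tfrac12\cV[f_N\Theta(\cdot/L)]-C_0\eps N,
\end{equation}
with $C_0$ independent of $\eps$. Put $\theta=1-(C_0+1)\eps$, and fix $\eps$ so small that $\theta>0$ and
\[
\gamma:=\frac{\theta(1-\eps)W(0)}6-\frac{\Gamma(f)^2}{16\theta}>0.
\]
We claim that, for large $N$ and any number $n$ of particles in $Q$,
\begin{equation}\label{eq:hn}
h_n:=\theta\cH+\sum_{i<j}\chi_Q^2(x_i)f_N(x_i-x_j)\chi_Q^2(x_j)\geq-C\frac{n(n-1)}{NL^3}\quad\text{on }H^1(Q^n).
\end{equation}
Assume this for the moment, and take $\varphi\in C_c^\infty$ with $\varphi\geq\1_{B(0,2)}$. Neumann bracketing and \eqref{eq:slide} give $H_N\geq\eps\cH-C\cP_\varphi(L,0)-CN$. Since $\ell^3/L^2$ and $1/(NL)$ tend to zero, \eqref{eq:scale} with small $\delta$ proves (a).

It remains to prove \eqref{eq:hn}. We write $n=tN^{1-\alpha}$.

\step{Step 2: Boxes with few particles.} Apply \eqref{eq:U1} in each variable $x_i$ to $\Phi=\sum_{j\neq i}|f_N|(\cdot-x_j)$. Here $\|\Phi\|_{3/2}\leq t\|f\|_{3/2}$ and $\fint_Q\Phi\leq(n-1)\|f\|_1/(NL^3)$. This proves \eqref{eq:hn} for $t\leq t_0$, where $t_0>0$ is a small constant.

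\step{Step 3: Boxes with many particles.} Uniformly for $t\geq t_0$, we have $n\to\infty$ and
\begin{equation}\label{eq:three}
\theta\cW_N\geq nN^{2\alpha}t^2\Big(\frac{\theta(1-\eps)W(0)}6-o(1)\Big).
\end{equation}
The two-body term in $h_n$ is at least $-nN^{2\alpha}t\|f\|_\infty$. Hence $h_n\geq0$ for $t\geq t_1$, where $t_1$ is a large constant.

\step{Step 4: Intermediate boxes.} Let $t_0\leq t\leq t_1$. For $\psi\in H^1(Q^n)$ and $S\subset\{1,\dots,n\}$, put $\psi_S=\psi\prod_{i\in S}\chi_Q(x_i)\prod_{i\notin S}\tilde\chi_Q(x_i)$. Then
\[
\sum_S|\psi_S|^2=|\psi|^2,\qquad\sum_{S\ni i,j}|\psi_S|^2=\chi_Q^2(x_i)\chi_Q^2(x_j)|\psi|^2\quad(i\neq j),
\]
and $\sum_S|\nabla\psi_S|^2\leq|\nabla\psi|^2+CnL^{-2}|\psi|^2$. Each $\psi_S$ extends by zero in the variables indexed by $S$. Consequently,
\[
h_n-\theta\cW_N\geq\min_{0\leq k\leq n}\lambda_k-CnL^{-2},
\]
where $\lambda_k$ is the ground state energy of $\theta\sum_i-\Delta_i+\sum_{i<j}f_N(x_i-x_j)$ on $L^2(\R^{3k})$, and $\lambda_0=\lambda_1=0$.

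For $k\geq2$, scaling gives $\lambda_k=kN^{2\alpha}e_k(\tau)$, with $\tau=(k-1)N^{\alpha-1}\leq t$ and
\[
e_k(\tau)=\frac1k\inf\operatorname{spec}\Big(\theta\sum_{i=1}^k-\Delta_i+\frac\tau{k-1}\sum_{i<j}f(x_i-x_j)\Big).
\]
The functions $e_k$ vanish at $0$ and have Lipschitz constant at most $\|f\|_\infty$. By \eqref{eq:LNR}, they therefore converge uniformly on $[0,t_1]$. The limit is at least
\[
\inf_{x\geq0}\Big(\theta x^2-\frac\tau2\Gamma(f)x\Big)=-\frac{\tau^2\Gamma(f)^2}{16\theta}.
\]
We use this for $k>N^{1/8}$. For $k\leq N^{1/8}$, we have $\tau\leq N^{-1/8}$ because $\alpha\leq3/4$, and so $e_k(\tau)=o(1)$. In both cases,
\[
\lambda_k\geq-nN^{2\alpha}\Big(\frac{t^2\Gamma(f)^2}{16\theta}+o(1)\Big).
\]
Together with \eqref{eq:three} and $L^{-2}=o(N^{2\alpha})$, this gives $h_n\geq nN^{2\alpha}(\gamma t^2-o(1))\geq0$, which completes the proof of \eqref{eq:hn}.\qed

\section{Proof of Theorem \ref{th:limit}}\label{sec:limit}

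We first replace $V_N$ by a mean-field potential of fixed range $\delta$. We then bound $\cH$ from below in terms of the density smoothed on that scale. In this section,
\[
\eta_\delta(x)=\frac{e^{-|x|/\delta}}{8\pi\delta^3},\qquad\phi_\delta=\eta_\delta*\eta_\delta,\qquad\tilde\rho=\eta_\delta*\rho.
\]
Note that $\int\eta_\delta=1$ and $|\nabla\eta_\delta|\leq\eta_\delta/\delta$.

\subsection{Smoothing the two-body potential}

\begin{lemma}\label{lem:smooth}
Let $\eps>0$. For each sufficiently small $\delta>0$ and all $N\geq N_0(\eps,\delta)$,
\[
\pm\Big(H_N-\cH-\frac g{2N}\cV[\phi_\delta]\Big)\leq\eps(\cH+N).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:sing}, we may replace $V$ by some $f\in C_c^\infty$ with $\int f=g$, at the cost of an arbitrarily small multiple of $\cH+N$. Let $r=N^{-\min(\alpha,\beta,1/3)}$. We integrate \eqref{eq:deriv} from $(N^{-\alpha},0)$ to $(r,0)$, and then from $(r,0)$ to $(r,h)$. Since $r\geq\ell$ and $Nr^3\geq1$, we find
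\[
\big|\langle\cV[f_N]-\cP_f(r,h)\rangle\big|\leq C\big(r+N^{2\alpha-3\beta}+N^{(\alpha-1)/2}+|h|\big)\langle\cH+N\rangle.
\]
After integration against $\phi_\delta(h)$, the right-hand side becomes $(C\delta+o(1))\langle\cH+N\rangle$. Finally, $r^{-3}f(\cdot/r)*\phi_\delta\to g\phi_\delta$ uniformly, so $\int\phi_\delta(h)\cP_f(r,h)\dd h=gN^{-1}\cV[\phi_\delta]+o(N)$.
\end{proof}

\subsection{A lower bound in terms of the density}

We need the following few-body estimate, in the spirit of the Dyson lemmas of \cite{NRT22,NRT23}. A direct proof is given in Appendix~\ref{app}.

\begin{lemma}[Few particles in a box]\label{lem:few}
Fix $k\geq3$, and let $Q$ be a cube of side $L$. As $\ell/L\to0$, uniformly in $0<\kappa\leq1$, we have on $H^1(Q^k)$
\[
\sum_{i=1}^k-\Delta_i+\frac\kappa{\ell^2}\sum_{i<j<l}W\Big(\frac{x_i-x_j}\ell,\frac{x_i-x_l}\ell\Big)\geq(1-o(1))\binom k3\bsc(\kappa W)\frac{\ell^4}{L^6}.
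\]
Moreover, $\bsc(\kappa W)/\kappa\to\int W$ as $\kappa\to0$.
\end{lemma}

\begin{lemma}\label{lem:density}
Fix $\eps,\delta>0$ and let $N$ be large. Every normalised state of at most $N$ particles, with one-particle density $N\rho$, satisfies
\[
N^{-1}\langle\cK+\cW_N\rangle\geq\cE_0\big(\sqrt{\tilde\rho}\,\big)-\eps.
\]
\end{lemma}

\begin{proof}
We adapt the cell method of Lieb and Yngvason \cite{LY} and its weighted version in \cite{LSY}.

\step{Step 1: Extraction of the gradient term.} We have $0<\tilde\rho\leq M:=\delta^{-3}$ and $|\nabla\log\tilde\rho|\leq1/\delta$. Define
\[
A=\tfrac12\nabla\log\tilde\rho,\qquad S=\tfrac12\eta_\delta*\log\tilde\rho,\qquad B=\nabla S=\eta_\delta*A,
\]
and let $\cK_B$ be the form $\sum_i\|(\nabla_i-B(x_i))\Psi\|_2^2$. Expanding the square gives
\[
\langle\cK\rangle=\langle\cK_B\rangle+N\int B\cdot\nabla\rho-N\int|B|^2\rho.
\]
Here $\int B\cdot\nabla\rho=\int A\cdot\nabla\tilde\rho=2\int|A|^2\tilde\rho$, while $\int|B|^2\rho\leq\int|A|^2\tilde\rho$ by Jensen's inequality. Hence
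\begin{equation}\label{eq:grad}
\langle\cK\rangle\geq\langle\cK_B\rangle+N\int\big|\nabla\sqrt{\tilde\rho}\,\big|^2.
\end{equation}
When $L\to0$, Lemma~\ref{lem:few} remains true with $\cK_B$ in place of $\cK$, uniformly in $\rho$. Indeed, substitute $\psi=e^{\sum_iS(x_i)}\varphi$ and note that the weight $e^{2\sum_iS(x_i)}$ varies by a factor of at most $e^{2kL/\delta}$ on $Q^k$.

\step{Step 2: Energy in one box.} Let $L=(\nu/N)^{1/3}$ and $k=\lceil3M\nu\rceil$. If $\beta=1/2$, we take $\nu$ to be a large constant. If $\beta<1/2$, we take $\nu=N^\sigma$ with $\max(0,1-3\beta)<\sigma<1-2\beta$. In both cases, $L\to0$ and $\ell/L\to0$. Let $\lambda(n)$ be the lowest energy of $\cK_B+\cW_N$ on $H^1(Q^n)$, where $Q$ has side $L$. We claim that
\begin{equation}\label{eq:box}
\lambda(n)\geq(1-o(1))\binom n3\frac b{\nu^2}\qquad\text{for }n\leq k.
\end{equation}
For $\beta=1/2$, this is Lemma~\ref{lem:few} with $\kappa=1$. For $\beta<1/2$, give each triple a fraction $k^{-2}$ of the kinetic energy of its three particles. Then apply the three-particle case of the lemma with $\kappa=k^2N^{-2}\ell^{-4}\to0$. Each triple contributes at least $(1-o(1))\kappa^{-1}\bsc(\kappa W)\nu^{-2}$, which proves \eqref{eq:box}.

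Let $G(t)=bt^3/6$ for $0\leq t\leq M$, and continue $G$ by its tangent line for $t>M$. This function is convex and increasing, and $G(t)\leq\min(bt^3/6,bM^2t/2)$. For $n\leq k$, the bound \eqref{eq:box} gives
\[
\lambda(n)\geq\nu G(n/\nu)-n\Big(\frac{bk}{2\nu^2}+o(1)\Big).
\]
For $n>k$, we divide the particles into groups of $k$. For large $\nu$ and $N$, this gives
\[
\lambda(n)\geq\frac n{2k}\lambda(k)\geq(1-o(1))\frac{b(k-1)(k-2)}{12\nu^2}\,n\geq\frac b2M^2n.
\]
Thus $\lambda(n)\geq\nu G(n/\nu)-\eps n/2$ for every $n$, once $\nu$ and $N$ are large.

\step{Step 3: Summation over the boxes.} We apply Neumann bracketing, use $\langle G(n_a/\nu)\rangle\geq G(\fint_{Q_a}\rho)$, and average over the translates of the tiling. With $\pi_L=L^{-3}\1_{[-L/2,L/2]^3}$, we obtain
\[
\frac{\langle\cK_B+\cW_N\rangle}N+\frac\eps2\geq\int G(\pi_L*\rho)\geq\int G(\pi_L*\tilde\rho)\geq e^{-3L/\delta}\,\frac b6\int\tilde\rho^3.
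\]
The second inequality is Jensen's, and the third follows from $e^{-L/\delta}\tilde\rho\leq\pi_L*\tilde\rho\leq M$. Since $\int\tilde\rho^3\leq M^2$ and $L\to0$, combining this with \eqref{eq:grad} proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{th:limit}: lower bound}

If $g\geq0$, then $e(g)=0$. Lemma~\ref{lem:smooth} gives $\liminf E_N/N\geq0$, and separating the particles gives $E_N\leq0$. We therefore assume that $g<0$ for the rest of the section.

Fix $\eps\in(0,1)$ and $\delta$ as in Lemma~\ref{lem:smooth}. We treat some of the particles as classical sources, a device due to L\'evy-Leblond \cite{LevLeb}; see also \cite{Lew}. Let $\Psi$ be symmetric, let $k=\lceil\sqrt N\rceil$, and let $Y$ denote the last $k$ positions. We write $\mathbb E$ for the expectation over $Y$. Let $N\rho_Y$ be the density of the conditional state $\Psi(\cdot,Y)/\|\Psi(\cdot,Y)\|_2$, and let $\mu_Y=k^{-1}\sum_{j>N-k}\delta_{x_j}$. With $J=\langle\phi_\delta(x_1-x_2)\rangle\in[0,\delta^{-3}]$, symmetry gives
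\[
\mathbb E\int\tilde\rho_Y^2\geq\mathbb E\int\big(2\tilde\rho_Y\tilde\mu_Y-\tilde\mu_Y^2\big)=2\frac{N-k}NJ-\frac{k-1}kJ-\frac{\phi_\delta(0)}k=J+o(1),
\]
uniformly in $\Psi$. We apply Lemma~\ref{lem:smooth}, drop from $\cH$ all terms involving $Y$, and apply Lemma~\ref{lem:density} to the conditional states. Since $g<0$, this yields
\[
\frac{\langle H_N\rangle}N\geq(1-\eps)\,\mathbb E\,\cE_{g/(1-\eps)}\big(\sqrt{\tilde\rho_Y}\,\big)-2\eps-o(1)\geq(1-\eps)\,e\Big(\frac g{1-\eps}\Big)-2\eps-o(1).
\]
In the last step we used that the infimum defining $e$ is unchanged if one allows $\|u\|_2\leq1$, because missing mass can be added far away at arbitrarily small cost. The function $e$ is finite and concave, hence continuous. Letting $N\to\infty$ and then $\eps\to0$ gives $\liminf E_N/N\geq e(g)$.

\subsection{Proof of Theorem \ref{th:limit}: upper bound}

It suffices to show that $\limsup E_N/N\leq\cE_g(u)$ for every normalised $u\in C_c^\infty$. For $\beta<1/2$, this follows from the trial state $u^{\otimes N}$.

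For $\beta=1/2$, we use \cite[Theorem 1]{NRT23} without magnetic field. It applies to bounded, compactly supported, symmetric $W\geq0$, and to $V_{\rm ext}\in L^\infty_{\rm loc}$ with $V_{\rm ext}(x)\geq c|x|^q+1$ for some $c,q>0$. It states that
\begin{equation}\label{eq:NRT}
\lim_{N\to\infty}\frac1N\inf\operatorname{spec}\Big(\cH+\sum_{i=1}^NV_{\rm ext}(x_i)\Big)=\inf_{\|v\|_2=1}\Big(\cE_0(v)+\int V_{\rm ext}|v|^2\Big).
\end{equation}
Expanding $\|\eta_\delta*(\sum_i\delta_{x_i}-N|u|^2)\|_2^2\geq0$ and using Lemma~\ref{lem:smooth}, we obtain
\[
H_N\leq(1+\eps)\cH+g\sum_{i=1}^N(\phi_\delta*|u|^2)(x_i)-\frac{gN}2I_{\phi_\delta}(u)+\eps N+|g|\phi_\delta(0).
\]
We add to the right-hand side a nonnegative one-body potential of quadratic growth that vanishes on the support of $u$. After a shift by a constant, \eqref{eq:NRT} applies, and the choice $v=u$ gives
\[
\limsup_{N\to\infty}\frac{E_N}N\leq(1+\eps)\cE_0(u)+\frac g2I_{\phi_\delta}(u)+\eps.
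\]
We conclude by letting $\delta\to0$ and then $\eps\to0$.\qed

\section{Local exclusion and change of scale: proof of Propositions \ref{prop:scale} and \ref{prop:sing}}\label{sec:key}

\subsection{Local exclusion on all scales}

The repulsion enters both propositions only through the next lemma. Its proof follows the box arguments of \cite{TVdyn,TV} and \cite{LPS}, but it counts triples on an arbitrary scale, and there is no additive term of order $N$.

\begin{lemma}\label{lem:excl}
Let $0\leq\beta\leq1/2$ and let $W$ satisfy Assumption~\ref{ass}. For every tiling of side $L>0$,
\[
\sum_am_a^3\leq CN^2(L+\ell)^6\,\cH,
\]
where $C$ depends only on $c_0$ and $R$.
\end{lemma}

\begin{proof}
Let $\lambda(n,L)$ be the lowest energy of $\cK+\cW_N$ on $H^1(Q^n)$, where $Q$ has side $L$. By Neumann bracketing, it suffices to prove
\begin{equation}\label{eq:excl}
\lambda(n,L)\geq cn^3N^{-2}(L+\ell)^{-6}\qquad\text{for }n\geq3.
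\end{equation}
Put $\ell_0=R\ell/3$. Any three particles in a cube of side $\ell_0$ have $W_N\geq c_0N^{-2}\ell^{-6}$. This proves \eqref{eq:excl} for $L\leq\ell_0$, so we assume that $L>\ell_0$.

\step{Step 1: Three particles.} Fix $x_1$ and a cube $Q'\subset Q$ of side $\ell_0$ containing it. Regard $\psi$ as a function of $(x_2,x_3)\in Q^2\subset\R^6$, with mean $\bar\psi$. The Poincar\'e--Sobolev inequality in dimension six reads $\|\psi-\bar\psi\|_3\leq C\|\nabla\psi\|_2$. By H\"older's inequality,
\[
\ell_0^6|\bar\psi|^2\leq2\int_{Q'\times Q'}|\psi|^2+C\ell_0^2\|\nabla\psi\|_2^2.
\]
Moreover, $\|\psi\|_2^2\leq L^6|\bar\psi|^2+CL^2\|\nabla\psi\|_2^2$. Therefore
\[
\|\psi\|_2^2\leq CL^6\Big(\ell^{-6}\int_{Q'\times Q'}|\psi|^2+\ell^{-4}\|\nabla\psi\|_2^2\Big)\leq CN^2L^6\int_{Q^2}\big(W_N|\psi|^2+|\nabla\psi|^2\big).
\]
The last step uses $\ell^{-4}\leq N^2$, that is, $\beta\leq1/2$. Integration over $x_1$ gives $\lambda(3,L)\geq cN^{-2}L^{-6}$.

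\step{Step 2: Subdivision.} Let $j=\lfloor(n/3)^{1/3}\rfloor$ and $j_0=\lceil L/\ell_0\rceil$, so that $n/24\leq j^3\leq n/3$. If $j<j_0$, divide $Q$ into $j^3$ cubes of side $L/j>\ell_0$. For any occupation numbers $k_a$ of these cubes, there are $\sum_a\lfloor k_a/3\rfloor\geq(n-2j^3)/3\geq n/9$ disjoint triples, each contained in one cube. Step~1 gives
\[
\lambda(n,L)\geq\frac n9\lambda(3,L/j)\geq cn^3N^{-2}L^{-6}.
\]
If $j\geq j_0$, divide $Q$ into $j_0^3$ cubes of side $L/j_0\leq\ell_0$. By convexity,
\[
\sum_a\binom{k_a}3\geq\frac16\sum_a(k_a-2)_+^3\geq\frac{(n-2j_0^3)^3}{6j_0^6}\geq cn^3\frac{\ell^6}{L^6}.
\]
Each of these triples contributes at least $c_0N^{-2}\ell^{-6}$, and \eqref{eq:excl} follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:scale}}

Fix a state $\Psi$, and write $P_f(r,h)=\langle\cP_f(r,h)\rangle$ and $H=\langle\cH\rangle$.

\step{Step 1: Differentiation.} Let $\partial$ be either $\partial_r$ or the derivative in $h$ along a unit vector $v$. Put $F(y)=yf(y)$ in the first case and $F(y)=vf(y)$ in the second. Then
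\[
\partial\Big[r^{-3}f\Big(\frac{x-h}r\Big)\Big]=-\operatorname{div}_x\Big[r^{-3}F\Big(\frac{x-h}r\Big)\Big].
\]
Hence $\partial\cP_f=-\sum_i\operatorname{div}_iA_i$, where $A_i=(Nr^3)^{-1}\sum_{j\neq i}F((x_i-x_j-h)/r)$. Integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:ibp}
|\partial P_f|=\Big|2\operatorname{Re}\sum_i\int\overline\Psi\,A_i\cdot\nabla_i\Psi\Big|\leq2\sqrt H\,\Big\langle\sum_i|A_i|^2\Big\rangle^{1/2}.
\end{equation}

\step{Step 2: The square of the vector field.} Let $\nu_i=\sum_{j\neq i}|f|((x_i-x_j-h)/r)$, so that $|A_i|\leq C\nu_i/(Nr^3)$. Consider a tiling of side $r$. If $x_i\in Q_a$, only particles in the cubes $Q_{a+z}$ with $z\in Z$ contribute to $\nu_i$. Here the set $Z\subset\Z^3$ depends on $h/r$, but its cardinality is bounded in terms of $f$ alone. With $S_a=\sum_{z\in Z}m_{a+z}$, we get $\nu_i\leq C+CS_a$. Multiplying by $\nu_i$ and using Young's inequality gives $\nu_i^2\leq C\nu_i+CS_a^2$. By H\"older's inequality,
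\[
\sum_an_aS_a^2\leq\sum_a(m_a+2)S_a^2\leq C\sum_am_a^3.
\]
Lemma~\ref{lem:excl} therefore yields
\[
\sum_i|A_i|^2\leq\frac C{Nr^3}\cP_{|f|}(r,h)+C\Big(1+\frac\ell r\Big)^6\cH.
\]
Inserting this in \eqref{eq:ibp}, we arrive at
\begin{equation}\label{eq:ode}
|\partial P_f|\leq C\Big(1+\frac{\ell^3}{r^3}\Big)H+C\Big(\frac{HP_{|f|}}{Nr^3}\Big)^{1/2}.
\end{equation}

\step{Step 3: Integration over the scales.} To prove \eqref{eq:scale}, we may replace $|f|$ by a smooth compactly supported majorant, and so assume that $f\geq0$. For $r\geq\delta$, we simply have $P_f(r,h)\leq\|f\|_\infty\delta^{-3}N$. For $r<\delta$, let $M$ be the maximum of $P_f(\cdot,h)$ on $[r,\delta]$. Integrating \eqref{eq:ode} over this interval gives
\[
M\leq C\delta^{-3}N+C\Big(\delta+\frac{\ell^3}{r^2}\Big)H+C\Big(\frac{HM}{Nr}\Big)^{1/2}.
\]
The last term is at most $M/2+CH/(Nr)$, which proves \eqref{eq:scale}.

If $r\geq\ell^{3/2}$, then $\ell^3\leq r^2$ and $Nr\geq1$. Thus \eqref{eq:scale} with $\delta=1$ gives $P_{|f|}\leq C(H+N)$, and \eqref{eq:deriv} follows from \eqref{eq:ode}.\qed

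\subsection{Proof of Proposition \ref{prop:sing}}

We assume that $U\geq0$ and $\|U\|_{X^p}=1$. Let $s=2p/(2p-3)\geq2$. The hypothesis on $\alpha$ is equivalent to $3\alpha s/p'\leq6\beta$. It implies that $\alpha\leq3/4$, and that $\alpha\leq1/2$ if $p\leq2$.

\step{Step 1: Localisation into boxes.} Take a tiling of side $\ell$. For $q\in\{3/2,p\}$ and $z\in\Z^3$, define $w_z^{(q)}=\|U_N\|_{L^q(\ell z+(-\ell,\ell)^3)}$. Then $\|U_N(\cdot-x)\|_{L^q(Q_a)}\leq w^{(q)}_{a-a'}$ for $x\in Q_{a'}$. By scaling, these sequences satisfy
\begin{equation}\label{eq:w}
\|w^{(q)}\|_q\leq CN^{3\alpha/q'-1},\qquad\text{and}\qquad\|w^{(q)}\|_1\leq CN^{3\alpha/q'-1}\quad\text{if }p>2.
\end{equation}
The second bound uses $\alpha\geq\beta$, which ensures that each unit cube meets a bounded number of the cubes $N^{\alpha-\beta}(z+(-1,1)^3)$.

Fix $i$ and the positions $(x_j)_{j\neq i}$, and write
\[
\Phi_i=\sum_{j\neq i}U_N(\cdot-x_j)=\Phi_i'+\Phi_i''.
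\]
Here $\Phi_i'$ collects the particles lying in cubes that contain at least three of the points $(x_j)_{j\neq i}$. This splitting does not depend on $x_i$.

\step{Step 2: Boxes with few particles.} Each cube contributes at most two particles to $\Phi_i''$. If $p\leq2$, H\"older's inequality and \eqref{eq:w} give
\[
\|\Phi_i''\|_{L^{3/2}(Q_a)}\leq(4N)^{1/3}\|w^{(3/2)}\|_{3/2}\leq CN^{\alpha-2/3}\leq C.
\]
If $p>2$, the same norm is at most $2\|w^{(3/2)}\|_1\leq CN^{\alpha-1}\leq C$. In addition, $\|\Phi_i'\|_{L^p(Q_a)}\leq(m*w)_a$, where $w=w^{(p)}$. We apply \eqref{eq:U1} to $\Phi_i''$ and \eqref{eq:U2} to $\Phi_i'$, in the variable $x_i$ and in each cube. Summing over the cubes and over $i$ gives
\begin{equation}\label{eq:split}
\cV[U_N]\leq C\cK+C\sum_an_a(m*w)_a^s+2\sum_i\fint_{Q(x_i)}\Phi_i,
\end{equation}
where $Q(x_i)$ is the cube containing $x_i$.

\step{Step 3: Boxes with many particles.} Suppose that $p\leq2$, so that $s\geq4$. Interpolation and $\|m\|_3\leq\|m\|_1\leq N$ give $\|m\|_{p'}^s\leq\|m\|_1\|m\|_3^{s-1}\leq N^{s-3}\|m\|_3^3$. Hence
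\[
\sum_an_a(m*w)_a^s\leq N\|w\|_p^s\|m\|_{p'}^s\leq N^{s-2}\|w\|_p^s\|m\|_3^3.
\]
If $p>2$, we use $n_a\leq m_a+2$ and the inequalities of H\"older and Young:
\[
\sum_an_a(m*w)_a^s\leq\|m\|_{s+1}\|m*w\|_{s+1}^s+2\|m*w\|_s^s\leq3\|w\|_1^s\sum_am_a^{s+1}\leq3N^{s-2}\|w\|_1^s\|m\|_3^3.
\]
In both cases, \eqref{eq:w} and Lemma~\ref{lem:excl} yield
\[
\sum_an_a(m*w)_a^s\leq CN^{3\alpha s/p'-2}\sum_am_a^3\leq CN^{-2}\ell^{-6}\sum_am_a^3\leq C\cH.
\]

\step{Step 4: The averaged potential.} Take $\varphi\in C_c^\infty$ with $\varphi\geq\1_{B(0,2)}$. Since $Q(x_i)\subset B(x_i,2\ell)$,
\[
\sum_i\fint_{Q(x_i)}\Phi_i\leq N\int U_N(h)\,\cP_\varphi(\ell,h)\dd h\leq C(\cH+N).
\]
The last inequality follows from $N\int U_N\leq1$ and from \eqref{eq:scale} with $r=\ell$ and $\delta=1$. All three terms in \eqref{eq:split} are now bounded by $C(\cH+N)$.\qed

\appendix

\section{Few particles in a box: proof of Lemma \ref{lem:few}}\label{app}

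By scaling, we may take $L=1$ and $\ell\to0$. Let $q$ be the quadratic form in the lemma, and put $W^\ell=\kappa\ell^{-2}W(\cdot/\ell)$, so that $\bsc(W^\ell)=\ell^4\bsc(\kappa W)$. It suffices to consider $\psi\geq0$ with mean $c>0$.

For a triple $\tau=\{i,j,l\}$, use the coordinates $X=(x_i+x_j+x_l)/3$ and $y=(x_i-x_j,x_i-x_l)\in\R^6$. Their Jacobian is one, the three particles lie within distance $|y|$ of $X$, and
\[
\sum_{m\in\tau}|\nabla_m\psi|^2=\tfrac13|\nabla_X\psi|^2+|D_y\psi|^2.
\]
Let $d=\sqrt\ell$. Let $\Omega_\tau'$ be the set of $(X,(x_m)_{m\notin\tau})\in Q^{k-2}$ such that $\operatorname{dist}(X,\partial Q)>d$ and $|X-x_m|>3d$ for all $m\notin\tau$. Its volume tends to one. Put $\Omega_\tau=\{|y|<d\}\times\Omega_\tau'\subset Q^k$. If two distinct triples share a particle, their sets $\Omega_\tau$ are disjoint. Therefore
\begin{equation}\label{eq:disjoint}
\sum_\tau\int_{\Omega_\tau}\big(|D_y\psi|^2+W^\ell(y)\psi^2\big)\leq q(\psi).
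\end{equation}

Let $\zeta(y)$ equal one for $|y|\leq\ell^{3/4}$, vanish for $|y|\geq d$, and be affine in $\log|y|$ in between. Then $|\nabla\zeta|\leq4\vartheta/|y|$ with $\vartheta=1/|\log\ell|$, and $\zeta=1$ on the support of $W^\ell$ for small $\ell$. For fixed variables in $\Omega_\tau'$, we use $\omega=\zeta(1-\psi/c)$ as a trial function for $\bsc(W^\ell)$. Young's inequality gives
\[
c^2\bsc(W^\ell)\leq\int_{|y|<d}\Big((1+\vartheta)|D_y\psi|^2+W^\ell\psi^2+C\vartheta\frac{|\psi-c|^2}{|y|^2}\Big)\dd y.
\]
We integrate over $\Omega_\tau'$ and sum over $\tau$. The last term is controlled by
\[
\int_{Q^k}\frac{|\psi-c|^2}{|x_i-x_j|^2}\leq C\|\psi-c\|_{H^1(Q^k)}^2\leq Cq(\psi).
\]
This follows from Hardy's inequality in $x_i$, after extension from $Q$ to $\R^3$, and from Poincar\'e's inequality. With \eqref{eq:disjoint}, we obtain
\[
\binom k3\bsc(W^\ell)\,c^2\leq(1+o(1))\,q(\psi).
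\]
Since $\|\psi\|_2^2\leq c^2+Cq(\psi)$ and $\bsc(W^\ell)\leq\ell^4\int W\to0$, we may replace $c^2$ by $\|\psi\|_2^2$. All errors are uniform in $\kappa$, which proves the first statement.

For the second statement, $\omega=0$ gives $\bsc(\kappa W)\leq\kappa\int W$. Conversely, Sobolev's inequality in $\R^6$ gives, for $0<\eps<1$,
\[
\int W|1-\omega|^2\geq(1-\eps)\int W-C\eps^{-1}\|W\|_3\|D\omega\|_2^2.
\]
Hence $\bsc(\kappa W)\geq(1-\eps)\kappa\int W$ as soon as $C\kappa\|W\|_3\leq\eps$.\qed

\end{document}
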